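\documentclass[notitlepage,11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\numberwithin{equation}{section}

\def\D{{\mathbb D}}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\R{{\mathbb R}}
\def\one{{\mathbf 1}}
\def\eps{\varepsilon}
\def\eq{{\mathbf e}_q}
\def\dto{\overset{d}{\to}}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Leb}{Leb}

\title{The height process of Galton--Watson forests without the extinction condition, with a classification of its scaling limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We determine the scaling limit of the height process of Galton--Watson forests under the sole assumption that the \L ukasiewicz path converges to a L\'evy process of infinite variation. The forests may be subcritical, critical or supercritical, and we impose neither Grey's condition nor the extinction condition of Duquesne and Le Gall. The height process always converges in $L^p$, jointly with its minima and its deterministically recentred maxima over intervals. Under Grey's condition, its graph fills a band of deterministic width above the L\'evy height process, and the known invariance principles are the case of width zero. We then drop the assumption on the \L ukasiewicz path as well. For arbitrary offspring laws, we give necessary and sufficient conditions for the height process to converge in finite-dimensional distributions, in measure and in the Skorokhod topology, and we identify all non-trivial limits.
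\end{abstract}

\section{Introduction}
The invariance principle for the height process of Galton--Watson forests is due to Duquesne and Le Gall \cite{DLG} in the (sub-)critical case and to Donderwinkel \cite{Don} in the supercritical case. Besides convergence of the \L ukasiewicz path, it requires Grey's condition and an extinction condition. The latter rules out subtrees that are tall but have negligible size. In this work, we find out what the height process does when these conditions are dropped. It turns out that the effect of the thin subtrees is a deterministic shift of the maxima. We also prove a converse, which shows that no scaling limit has been missed.

We first recall the encoding of forests. We then state our results, describe the methods and compare with earlier work.

\subsection{Encoding forests by processes}
Let $\pi_n$ be a law on $\{0,1,\dots\}$ with generating function $f_n$, and let $T^n$ be a $\pi_n$-Galton--Watson tree, with size $|T^n|\le\infty$ and height $\hgt(T^n)\le\infty$. Explore a sequence of independent copies of $T^n$ in depth-first order, and call the visited vertices $0,1,2,\dots$. If vertex $k$ has $D^n_{k+1}$ children, then the $D^n_k$ are i.i.d.\ with law $\pi_n$. The \emph{\L ukasiewicz path} is $S^n(k)=\sum_{i\le k}(D^n_i-1)$. Vertex $j$ is an ancestor of vertex $k>j$, written $j\prec k$, if and only if $S^n(j)=\min_{[j,k]}S^n$. The \emph{height process} is
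$$H^n(k)=\#\{j<k:j\prec k\}.$$
The exploration never crosses the first infinite line of descent. However, the explored part of an infinite tree still has infinite size and height.

Now let $X$ be a L\'evy process without negative jumps and of infinite variation, with $\E[e^{-\lambda X_t}]=e^{t\psi(\lambda)}$. Following Le Gall and Le Jan \cite{LGLJ}, its height process is $H_t=H(0,t)$, where
\begin{equation}\label{eq.defH}
H(s,t)=\lim_{\eps\downarrow0}\frac1\eps\int_s^t\one_{\{X_u-\inf_{[u,t]}X\le\eps\}}\,du
\end{equation}
in probability. The existence of the limit, in the generality that we need, is part of Proposition \ref{prop.U}. We write $\xi\ge0$ for the largest zero of $\psi$, and $\Phi(q)$ for the solution of $\psi(\lambda)=q>0$.

\subsection{Results and methods}
Throughout, $a_n\to\infty$, $\gamma_n\to\infty$ and $b_n=a_n\gamma_n$. (In \cite{DLG,Don}, $a_n=n$.) Set
$$X^n_t=a_n^{-1}S^n(\lfloor b_nt\rfloor),\qquad h^n_t=\gamma_n^{-1}H^n(\lfloor b_nt\rfloor).$$
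We write $\D$ for the Skorokhod space $\D(\R_+,\R)$, and consider the following conditions.
\begin{description}
\item[(C1)] $X^n\dto X$ in $\D$, for a L\'evy process $X$ of infinite variation.
\item[(C2)] For all $\delta>0$, $\liminf_n\P(\hgt(T^n)<\lfloor\delta\gamma_n\rfloor)^{\lfloor a_n\rfloor}>0$.
\item[(C3)] Grey's condition holds: $\int^\infty d\lambda/\psi(\lambda)<\infty$.
\end{description}

\begin{theorem}[\cite{DLG}; {\cite[Theorem 1.2]{Don}}]\label{thm.old}
Assume {\rm(C1)}, {\rm(C2)} and {\rm(C3)}. Assume also that either every $\pi_n$ has mean at most $1$ and $X$ does not drift to $\infty$, or every $\pi_n$ has mean greater than $1$ and $X$ drifts to $\infty$. Then $H$ has a continuous modification and $(X^n,h^n)\dto(X,H)$.
\end{theorem}

Our first result keeps only (C1). It involves the deterministic centring
$$c_n(y)=\gamma_n^{-1}\min\{k\ge0:a_n\P(\hgt(T^n)\ge k)\le y\},\qquad y>\xi.$$
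For $0\le s<t$ and a function $h\ge0$, let $Q_\eta(h)=\inf\{x\ge0:\Leb\{u\in[s,t]:h_u>x\}\le\eta\}$. For a fixed $y>\xi$, define
\begin{equation}\label{eq.defM}
m(s,t)=H_t-H(s,t),\qquad M(s,t)=\lim_{\eta\downarrow0}\Big(Q_\eta(H)-\int_y^{2\Phi(1/\eta)}\frac{d\lambda}{\psi(\lambda)}\Big).
\end{equation}

\begin{theorem}\label{thm.main}
Assume {\rm(C1)} and fix $y>\xi$. Then the limit in \eqref{eq.defM} exists in probability and is finite. The following convergences hold jointly with each other and with $X^n\dto X$.
\begin{enumerate}
\item[\rm(i)] $h^n\dto H$ in finite-dimensional distributions and in $L^p([0,T])$, for all $p,T\in[1,\infty)$.
\item[\rm(ii)] For any finite family of intervals $[s,t]$ with $s<t$,
$$\Big(\min_{[s,t]}h^n,\ \max_{[s,t]}h^n-c_n(y)\Big)\dto\big(m(s,t),M(s,t)\big).$$
\item[\rm(iii)] If {\rm(C3)} holds, then $H$ has a continuous modification and, with $\ell_n=c_n(y)-\int_y^\infty d\lambda/\psi(\lambda)$,
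$$\Big(\min_{[s,t]}h^n,\ \max_{[s,t]}h^n-\ell_n\Big)\dto\Big(\min_{[s,t]}H,\ \max_{[s,t]}H\Big).$$
\end{enumerate}
Moreover, the following are equivalent: $h^n$ converges in law in $\D$; {\rm(C2)} holds; {\rm(C3)} holds and $\ell_n\to0$. In that case $h^n\dto H$ in $\D$, jointly with the above.
\end{theorem}

Up to $o(1)$, $\ell_n$ does not depend on $y$. It need not converge and may tend to $\infty$. If (C3) fails, then $c_n(y)\to\infty$, and (ii) describes the fluctuations of the diverging maxima. Informally, (iii) says that the forest is a L\'evy forest covered densely with hairs of length $\ell_n$ and negligible mass.

\begin{corollary}\label{cor.band}
Assume {\rm(C1)}, {\rm(C3)} and $\ell_n\to\ell<\infty$. For $T>0$, the closure of the graph $\{(t,h^n_t):t\le T\}$ converges in law, for the Hausdorff distance, to the band
$$\{(t,x):t\le T,\ H_t\le x\le H_t+\ell\}.$$
\end{corollary}

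Every width $\ell\in[0,\infty)$ occurs for every such $X$ (Proposition \ref{prop.examples}). The centring can be computed from
$$\psi_n(\lambda)=b_n\big(f_n(1-\lambda/a_n)-1+\lambda/a_n\big),\qquad\lambda\in[0,a_n].$$
Indeed, Lemma \ref{lem.c} gives $c_n(y)=\int_y^{a_n}d\lambda/\psi_n(\lambda)+O(\gamma_n^{-1}\log b_n)$.

Our second result makes no assumption on $\pi_n$. We distinguish three regimes: unbounded variation, bounded variation and linear.
\begin{description}
\item[(U)] $\psi_n$ converges pointwise on $(0,\infty)$ to a finite function $\psi$, and $\psi(\lambda)/\lambda\to\infty$ as $\lambda\to\infty$.
\item[(B)] The same holds, but with $\psi(\lambda)/\lambda\to\kappa\in(0,\infty)$.
\item[(L)] For some $\xi\in(0,\infty)$, $\psi_n\to-\infty$ on $(0,\xi)$ and $\psi_n\to+\infty$ on $(\xi,\infty)$.
\end{description}
Condition (C1) is equivalent to (U) with $\psi(0+)=0$. If $\psi(0+)<0$, then $X$ has jumps of size $+\infty$; see Subsection \ref{subsec.cont}. Under (L) we set $\Phi\equiv\xi$ and $1/\psi=0$ on $(\xi,\infty)$, so that (C3) holds. We call a process \emph{trivial} if it vanishes almost surely at almost every time. Let $L^0$ be the space of measurable functions on $\R_+$ with the metric $\int_0^\infty e^{-t}(1\wedge|x_t-x'_t|)\,dt$ of local convergence in measure.

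\begin{theorem}\label{thm.all}
Let the laws $\pi_n$ be arbitrary. Then $h^n$ converges in law to a non-trivial real-valued process
\begin{enumerate}
\item[\rm(i)] in finite-dimensional distributions if and only if {\rm(U)}, {\rm(B)} or {\rm(L)} holds;
\item[\rm(ii)] in $L^0$ if and only if {\rm(U)} or {\rm(L)} holds;
\item[\rm(iii)] in $\D$ if and only if {\rm(C2)} holds together with {\rm(U)} or {\rm(L)}.
\end{enumerate}
Under {\rm(U)} the limit is given by \eqref{eq.defH}, and under {\rm(L)} it is $H_t=\xi t$. In both regimes, all assertions of Theorem \ref{thm.main} and Corollary \ref{cor.band} about $h^n$ hold. Under {\rm(B)} the limit is given by $H_0=0$ and
\begin{equation}\label{eq.defHB}
H_t=e_t+\sum_{u<t}e_u\one_{\{X_{u-}<\inf_{[u,t]}X\}},\qquad t>0,
\end{equation}
where the $e_u$ are i.i.d.\ exponential variables of rate $\kappa$, independent of $X$.
\end{theorem}

Formula \eqref{eq.defHB} specifies finite-dimensional distributions, each of which uses countably many $e_u$. Under (B), which lies outside (C1), we show that the recentred maxima are tight, but we do not identify their limit.

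We do not decompose the forest along its infinite spine, and we make no case distinction according to criticality. Heights at fixed times are controlled through the ladder epochs of $S^n$. For the maxima, we glue together all subtrees above a given level, which produces a new Galton--Watson forest. If $h^n$ spends a short time $\eta$ above that level, then the new forest is explored for time $\eta$, and we show that its height is then concentrated around $c_n(2\Phi(1/\eta))$. Thus the maximum is a quantile of $h^n$ plus a constant, and quantiles pass to the limit under $L^1$ convergence.

\subsection{Related work}
In the (sub-)critical case, finite-dimensional convergence under (C1) is \cite[Theorem 2.2.1]{DLG}. We take from \cite{DLG,LGLJ} the use of time reversal and the approximation of heights by occupation times. Chaumont and Doney \cite{CD} prove general invariance principles for local times at the maximum. The continuum height process in the supercritical case goes back to Lambert \cite{Lam}.

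That (C2) is necessary for convergence in $\D$, given (C1) and (C3), is known. See Broutin, Duquesne and Wang \cite[Appendix B]{BDW}, who also discuss supercritical laws, and Duquesne and Rebei \cite{DR}. It is shown in \cite{BDW} that convergence of the walk does not imply the extinction condition, and a sufficient analytic condition for the latter is given there. Gromov--Hausdorff limits of whole supercritical forests are obtained in \cite{DW1}.

The closest work without Grey's condition is that of Duquesne and Winkel \cite{DW2}. They prove that (sub-)critical measured Galton--Watson forests converge in the sense of mass erasure, including cases of bounded variation. They show that this improves to Gromov--Prokhorov convergence exactly in the case of unbounded variation, and to Gromov--Hausdorff--Prokhorov convergence under further assumptions. The distinction between (U) and (B) in Theorem \ref{thm.all}(ii) is a counterpart of their criterion for height processes. They also observe that the total heights need not converge, and announce a companion paper on coding functions. Renormalisation by $\int d\lambda/\psi$ in the absence of Grey's condition appears in the work of Foucart and Ma \cite{FM} on the long-time behaviour of continuous-state branching processes.

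To our knowledge, Theorem \ref{thm.main}(ii)--(iii) and Corollary \ref{cor.band} are new even for critical forests. So is the classification in Theorem \ref{thm.all}, which starts from the height process alone.

\section{The construction of the height process}

\subsection{The height process in the discrete case}
We drop $n$ from $S^n$, $D^n$, $T^n$, $\pi_n$ and $f_n$. Let $\sigma(z)=\E[z^{|T|};|T|<\infty]$ and $\rho=\sigma(1)$, and set
$$\Phi_n(q)=a_n\big(1-\sigma(e^{-q/b_n})\big),\qquad q_n=b_n(1-e^{-q/b_n}).$$
The function $\Phi_n$ is positive, non-decreasing and concave on $(0,\infty)$, and $q_n\to q$.

Let $0=\tau_0<\tau_1<\cdots$ be the times $j$ at which $S(j)=\max_{[0,j]}S$, with $\tau_i=\infty$ once these run out. Let $L(k)=\#\{i\ge1:\tau_i\le k\}$. Reversing the first $k$ steps of $S$ shows that $H^n(k)\overset d=L(k)$. In particular, $H^n(k)$ is stochastically non-decreasing in $k$. Below, $\eq$ is an independent exponential time of rate $q$.

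\begin{lemma}\label{lem.ladder}
For $q,t>0$ and $x\ge0$,
\begin{gather}
\P(h^n_{\eq}\ge x)=\E\big[e^{-q\tau_{\lceil x\gamma_n\rceil}/b_n}\big]=\Big(1-\frac{q_n}{\gamma_n\Phi_n(q)}\Big)^{\lceil x\gamma_n\rceil},\label{eq.geom}\\
\P(h^n_t\ge x)\le\exp\big(qt-xq_n/\Phi_n(q)\big).\label{eq.tail}
\end{gather}
If $0<\lambda<a_n$ and $\psi_n(\lambda)>0$, then
\begin{equation}\label{eq.renewal}
\sum_{i\ge0}\E\big[(1-\lambda/a_n)^{S(\tau_i)};\tau_i<\infty\big]\le\gamma_n\lambda/\psi_n(\lambda).
\end{equation}
\end{lemma}
\begin{proof}
For integers $j,x\ge0$, time reversal shows that $\P(\tau_1>j,S(j)=-x)$ is the probability that $S$ first hits $-x$ at time $j$. This hitting time is the total size of $x$ trees, so
\begin{equation}\label{eq.dual}
\sum_{j\ge0}z^j\,\P(\tau_1>j,S(j)=-x)=\sigma(z)^x,\qquad z\in(0,1].
\end{equation}
For $z<1$, summing over $x$ gives $1-\E[z^{\tau_1}]=(1-z)/(1-\sigma(z))$, which yields \eqref{eq.geom}. By monotonicity, $e^{-qt}\P(h^n_t\ge x)\le\P(h^n_{\eq}\ge x)$, and \eqref{eq.tail} follows.

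Put $w=1-\lambda/a_n$. Since $f(w)>w$, we have $w<\rho$. By \eqref{eq.dual} with $z=1$,
$$\E[w^{S(\tau_1)};\tau_1<\infty]=\sum_{x\ge0}\rho^x\sum_{k>x}\pi(k)w^{k-1-x}=\frac{f(\rho)-f(w)}{\rho-w}=1-\frac{f(w)-w}{\rho-w}.$$
The sum in \eqref{eq.renewal} therefore equals $(\rho-w)/(f(w)-w)$, which is at most $\gamma_n\lambda/\psi_n(\lambda)$.
\end{proof}

Let $H^{n,j}$ be the height process of the shifted walk $S(j+\cdot)-S(j)$.

\begin{lemma}\label{lem.shift}
For $j\le k$, we have $H^n(k)=\min_{[j,k]}H^n+H^{n,j}(k-j)$ and $\E|H^n(k)-H^n(j)|\le2\E[H^n(k-j)]$.
\end{lemma}
\begin{proof}
The difference $N=H^n(k)-H^{n,j}(k-j)$ counts the ancestors of $k$ that precede $j$. These are ancestors of every vertex in $[j,k]$. They are the only ancestors of the first vertex at which $S$ attains its minimum over $[j,k]$. Hence $N=\min_{[j,k]}H^n$. Finally, $\E[H^n(j)-N]\le\E[H^n(k)-N]=\E[H^n(k-j)]$.
\end{proof}

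We set $h^n(s,t)=h^n_t-\min_{[s,t]}h^n$. By Lemma \ref{lem.shift}, this is a rescaled height of the walk shifted by $\lfloor b_ns\rfloor$. The next lemma is a form of the branching property.

\begin{lemma}\label{lem.above}
Fix $k_0\ge0$ and $r\in\R$, and let $\zeta_0<\zeta_1<\cdots$ list the times $k\ge k_0$ with $H^n(k)\ge r$. On an enlarged probability space, there is a copy $\tilde H^n$ of $H^n$ such that, whenever $\zeta_i$ exists,
$$r+\tilde H^n(i)\le H^n(\zeta_i)\le\max\{r+1,H^n(k_0)\}+\tilde H^n(i).$$
\end{lemma}
\begin{proof}
The $\zeta_i$ are stopping times, since $H^n(k)$ depends only on $D_1,\dots,D_k$. So the variables $D_{\zeta_i+1}$, completed by independent copies if the list is finite, are i.i.d.\ with law $\pi$. Let $\tilde H^n$ be their height process.

The set $\{\zeta_i\}$ is closed under taking descendants. It therefore splits into consecutive subtrees, each listed in depth-first order, and $H^n(\zeta_i)-\tilde H^n(i)$ is the height of the root of the subtree containing $\zeta_i$. This height is at least $r$. If it is positive and at least $r+1$, then the parent of the root precedes $k_0$. That parent is then an ancestor of $k_0$, so the root has height at most $H^n(k_0)$.
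\end{proof}

\subsection{The three regimes}
The next two lemmas are analytic, and are proved in the appendix.

\begin{lemma}\label{lem.regimes}
The sequence $\Phi_n(q)$ has a limit in $(0,\infty)$ for every $q>0$ if and only if {\rm(U)}, {\rm(B)} or {\rm(L)} holds. The limit is then $\Phi(q)$.
\end{lemma}

Under (U) or (B), $\psi$ is convex with $\psi(0+)\le0$, so $\psi(\lambda)/\lambda$ is non-decreasing. As $q\to\infty$, $\Phi(q)/q$ tends to $0$ under (U) or (L), and to $1/\kappa$ under (B).

\begin{lemma}\label{lem.c}
If $\psi_n(y)>0$ and $y<y'\le a_n$, then
$$-\frac{1+\log(\psi_n(y')/\psi_n(y))}{\gamma_n}\le c_n(y)-c_n(y')-\int_y^{y'}\frac{d\lambda}{\psi_n(\lambda)}\le\frac1{\gamma_n}.$$
Consequently, in each of the three regimes and for $y,y'>\xi$,
\begin{equation}\label{eq.cdiff}
c_n(y)-c_n(y')\to\int_y^{y'}\frac{d\lambda}{\psi(\lambda)},\qquad c_n(y)=\int_y^{a_n}\frac{d\lambda}{\psi_n(\lambda)}+O\Big(\frac{\log b_n}{\gamma_n}\Big).
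\end{equation}
\end{lemma}

\subsection{The height process in the continuum}\label{subsec.cont}
Assume (U) or (B). By Lemma \ref{lem.LK},
\begin{equation}\label{eq.LK}
\psi(\lambda)=\alpha\lambda+\beta\lambda^2+\int_{(0,\infty]}\big(e^{-\lambda x}-1+\lambda(x\wedge1)\big)\nu(dx),
\end{equation}
with $\beta\ge0$ and $\int(x^2\wedge1)\nu(dx)<\infty$. We call $\psi$ \emph{conservative} if $\nu(\{\infty\})=-\psi(0+)$ is zero. In that case $X^n\dto X$, the L\'evy process with exponent $\psi$. We will use that $-\inf_{[0,\eq]}X$ is exponential with rate $\Phi(q)$ \cite[Chapter VII]{Ber}. In particular, for each $x\ge0$,
\begin{equation}\label{eq.noatom}
\P\big(-\inf\nolimits_{[0,v]}X=x\big)=0\quad\text{for almost every }v.
\end{equation}

In general, we replace each jump $x\in(0,\infty]$ by $x\wedge K$, where $K\ge1$. This gives L\'evy processes $X^K$ on a common probability space. Their exponents $\psi^K$ are conservative and satisfy $0\le\psi^K-\psi\le\nu((K,\infty])$, so the regime and condition (C3) are unchanged. Likewise, let $S^K$ be the walk with steps $(D_i-1)\wedge\lfloor Ka_n\rfloor$. By Lemma \ref{lem.LK}, its rescaling converges to $X^K$.

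The \emph{largest fall} of a path $x$ on $[0,T]$ is $\sup_{u\le v\le T}(x_u-x_v)$. Suppose that the largest fall of $S^K$ on $[0,Tb_n]$ is less than $\lfloor Ka_n\rfloor$. Then neither $S$ nor $S^K$ returns, within this time interval, to the level from which it made a truncated step. So $S(j)-\min_{[j,k]}S$ is the same for both walks when $j\le k\le Tb_n$, and their height processes agree up to time $Tb_n$. The largest fall of $S^K$ is at most that of $S^1$, which is tight on the scale $a_n$. Hence
\begin{equation}\label{eq.trunc}
\lim_{K\to\infty}\limsup_{n\to\infty}\P\big(\text{the height processes of $S$ and $S^K$ differ on }[0,Tb_n]\big)=0.
\end{equation}
By the same argument, \eqref{eq.defH} and \eqref{eq.defHB} applied to $X^K$ do not depend on $K$ for $t\le T$, once $K$ exceeds the largest fall of $X^1$ on $[0,T]$. For non-conservative $\psi$, we define $H(s,t)$ and $H_t$ as these eventual values. Under (L), we set $H(s,t)=\xi(t-s)$.

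\section{Joint convergence of the height process and \L ukasiewicz path}
From now on, joint convergence with $X^n$ is asserted only for conservative $\psi$. We will repeatedly use the following fact.

\begin{fact}\label{fact.approx}
Consider random variables in complete separable metric spaces, and let $\eta,\eta'$ range over a set that accumulates at $0$. Suppose that $(V^n,Z^n_\eta,Z^n_{\eta'})\dto(V,Z_\eta,Z_{\eta'})$, with all limits defined on one probability space. Suppose also that $\lim_{\eta\to0}\limsup_n\P(\operatorname{dist}(Z^n,Z^n_\eta)>\delta)=0$ for all $\delta>0$. Then $Z_\eta$ converges in probability to some $Z$, and $(V^n,Z^n)\dto(V,Z)$.
\end{fact}
Indeed, $(Z_\eta)$ is Cauchy in probability by the portmanteau theorem, and then \cite[Theorem 3.2]{Bil} applies.

\begin{proposition}\label{prop.U}
Under {\rm(U)} or {\rm(L)}, $H(s,t)$ is well defined, and $h^n(s,t)\dto H(s,t)$ jointly for finitely many pairs $s<t$ and jointly with $X^n\dto X$.
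\end{proposition}
\begin{proof}
Under (L), \eqref{eq.geom} shows that $\tau_{\lceil x\gamma_n\rceil}/b_n\to x/\xi$ in probability, and the claim follows by inversion. Under (U), \eqref{eq.trunc} allows us to assume that $\psi$ is conservative.

Write $F_\eps(X)$ for the expression under the limit in \eqref{eq.defH}. By \eqref{eq.noatom}, almost surely $X_u-\inf_{[u,t]}X\ne\eps$ for almost every $u\in[s,t]$. So $F_\eps$ is almost surely continuous at $X$. By Fact \ref{fact.approx}, it suffices to show that $h^n(s,t)-F_\eps(X^n)\to0$ in probability as $n\to\infty$ and then $\eps\to0$.

Call a time $j$ \emph{shallow} if $\max_{[0,j]}S-S(j)\le\eps a_n$, and let $B(k)$ count the shallow times in $[0,k]$. Put $k=\lfloor b_nt\rfloor-\lfloor b_ns\rfloor$. By time reversal, up to an error $O(1/(\eps b_n))$ in the second coordinate,
$$\big(h^n(s,t),F_\eps(X^n)\big)\overset d=\Big(\frac{L(k)}{\gamma_n},\frac{B(k)}{\eps b_n}\Big).$$
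Let $Y_i$ count the shallow times in $[\tau_{i-1},\tau_i)$. After completing the sequence with independent copies if some $\tau_i$ is infinite, the $Y_i$ are i.i.d., and
\begin{equation}\label{eq.sandwich}
Y_1+\dots+Y_{L(k)}\le B(k)\le Y_1+\dots+Y_{L(k)+1}.
\end{equation}
By \eqref{eq.dual}, $\mu:=\E[Y_1]=\sum_{0\le x\le\eps a_n}\rho^x$. Since $a_n(1-\rho)\le\Phi_n(1)$ is bounded, $\mu/(\eps a_n)\to1$ as $n\to\infty$ and then $\eps\to0$.

To bound the variance, condition on the walk up to a shallow time $j<\tau_1$, and cut the walk after time $j$ at its own ladder epochs. A shallow time in $[j,\tau_1)$ lies in a piece that starts at most $\eps a_n$ above $S(j)$, and at that time the walk is at most $\eps a_n$ below the start of the piece. So the conditional expected number of such times is at most $\mu V$, where $V=\sum_{i\ge0}\P(\tau_i<\infty,S(\tau_i)\le\eps a_n)$. It follows that $\E[Y_1^2]\le2\mu^2V$. For small $\eps$, \eqref{eq.renewal} with $\lambda=1/\eps$ gives $\limsup_nV/\gamma_n\le e/(\eps\psi(1/\eps))$. By Kolmogorov's inequality, for $C,\delta>0$,
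$$\limsup_{n\to\infty}\P\Big(\max_{l\le C\gamma_n}\Big|\sum_{i\le l}(Y_i-\mu)\Big|>\delta\gamma_n\mu\Big)\le\frac{2eC}{\delta^2\,\eps\psi(1/\eps)}.$$
The right-hand side tends to $0$ with $\eps$, by (U). Since $L(k)/\gamma_n$ is tight by \eqref{eq.tail}, the result follows from \eqref{eq.sandwich}.
\end{proof}

\begin{proposition}\label{prop.Lp}
Under {\rm(U)} or {\rm(L)}, $H$ has a measurable modification and $h^n\dto H$ in $L^p([0,T])$, jointly with the convergence in Proposition \ref{prop.U}.
\end{proposition}
\begin{proof}
By Lemma \ref{lem.shift} and \eqref{eq.tail} with $q=1/\eta$,
\begin{equation}\label{eq.modulus}
\limsup_{n\to\infty}\sup_{|t-s|\le\eta}\E|h^n_t-h^n_s|\le2e^2\eta\Phi(1/\eta),
\end{equation}
which tends to $0$ with $\eta$. By \eqref{eq.tail}, every moment of $h^n_t$ is bounded uniformly in $n$ and $t\le T$. By H\"older's inequality, $\lim_{\eta\to0}\limsup_n\E\int_0^T|h^n_t-h^n_{\eta\lfloor t/\eta\rfloor}|^p\,dt=0$. By Fatou's lemma, $H$ obeys the same bounds. So it has a measurable modification, to which its step approximations converge. Now apply Proposition \ref{prop.U} and Fact \ref{fact.approx} to the step functions.
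\end{proof}

\begin{proposition}\label{prop.B}
Under {\rm(B)}, $h^n$ converges in finite-dimensional distributions to \eqref{eq.defHB}, jointly with $X^n\dto X$.
\end{proposition}
\begin{proof}
By \eqref{eq.trunc}, we may assume that $\psi$ is conservative. Then $\psi(\lambda)=\kappa\lambda-\int(1-e^{-\lambda x})\nu(dx)$. We will bound $h^n$ from below and then match expectations.

\emph{Step 1: expectations.} By the compensation formula,
$$\kappa\E[H_t]=1+\int_0^tdv\int\nu(dx)\,\P\big(-\inf\nolimits_{[0,v]}X<x\big).$$
Hence $\kappa\int_0^\infty qe^{-qt}\E[H_t]\,dt=1+q^{-1}\int(1-e^{-\Phi(q)x})\nu(dx)=\kappa\Phi(q)/q$. So $\E[H_t]$ is finite and continuous on $(0,\infty)$. By \eqref{eq.geom}, also $\E[h^n_{\eq}]\to\Phi(q)/q$. As $\E[h^n_t]$ is non-decreasing in $t$, the continuity theorem for Laplace transforms gives $\E[h^n_t]\to\E[H_t]$ for all $t>0$.

\emph{Step 2: short times.} By monotonicity,
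$$\P(h^n_{\eq}\ge x)-e^{-q\eta}\le\P(h^n_\eta\ge x)\le e^{q\eta}\,\P(h^n_{\eq}\ge x).$$
Use \eqref{eq.geom}, with $q=\eta^{-2}$ on the left and $q=\eta^{-1/2}$ on the right. Since $q/\Phi(q)\to\kappa$, a diagonal argument provides $\eta_n\to0$ such that $h^n_{\eta_n}$ converges in law to an exponential variable of rate $\kappa$. Put $l=\lfloor\eta_nb_n\rfloor$.

\emph{Step 3: the lower bound.} Fix $0<t_1<\dots<t_r$, put $k_i=\lfloor b_nt_i\rfloor$, and let $\eps>0$ not be an atom of $\nu$. Call a vertex $j\le k_r$ \emph{large} if $D_{j+1}-1>\eps a_n$. Call it \emph{special} if it is large or is one of the $k_i$. The number of special vertices is tight. With probability tending to $1$, no $k_i$ is large, and the special vertices are more than $l$ apart from each other and from $0$. We work on this event, which depends only on the set of large vertices.

For special $j$, let $\gamma_ne^n_j$ count the ancestors of $j$ in the window $[j-l,j)$. The windows are disjoint, so
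$$G^n_i:=\sum_{j\text{ special},\ j\preceq k_i}e^n_j\le h^n_{t_i}.$$
Off the event, set $G^n_i=0$. Given the large vertices and their degrees, the $e^n_j$ are i.i.d. Their law is that of $h^n_{\eta_n}$ conditioned on the absence of large steps among the first $l$, an event of probability $1-o(1)$. Now resample the degrees in the windows from their conditional law. Since $l=o(b_n)$, this changes $X^n$ by $o(1)$ in probability, uniformly in time. The new path is conditionally independent of the $e^n_j$. Thus $X^n$ and the $e^n_j$ converge jointly to $X$ and independent exponential variables of rate $\kappa$.

The large vertices correspond in the limit to the jumps of $X$ that exceed $\eps$. By \eqref{eq.noatom} and the compensation formula, almost surely no jump time $u<t_i$ has $X_{u-}=\inf_{[u,t_i]}X$. So the relation $j\prec k_i$ passes to the limit $X_{u-}<\inf_{[u,t_i]}X$. Also, for $i'<i$, we have $\P(k_{i'}\prec k_i)=\P(|T|>k_i-k_{i'})=O(1/a_n)$, because $\Phi_n(1)$ is bounded. Therefore $(X^n,(G^n_i)_i)\dto(X,(H^\eps_{t_i})_i)$, where $H^\eps$ is \eqref{eq.defHB} with the sum restricted to jumps that exceed $\eps$.

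By Step 1 and Fatou's lemma, $\limsup_n\E|h^n_{t_i}-G^n_i|\le\E[H_{t_i}-H^\eps_{t_i}]$. This tends to $0$ with $\eps$, which proves the claim.
\end{proof}

\section{Convergence of the minima and maxima}
We start with two bounds that hold in all three regimes.

\begin{lemma}\label{lem.max}
For $y>\xi$ and $t,x>0$,
\begin{align}
\limsup_{n\to\infty}\P\Big(\max_{[0,t]}h^n\ge c_n(y)+x\Big)&\le ty/x,\label{eq.up}\\
\limsup_{n\to\infty}\P\Big(\max_{[0,t]}h^n<c_n(y)-\gamma_n^{-1}\Big)&\le2x\Phi(1/t)+e^{-xy}.\label{eq.low}
\end{align}
Moreover, $\max_{[s,t]}h^n-c_n(y)$ is tight for all $s<t$.
\end{lemma}
\begin{proof}
Put $K=\gamma_nc_n(y)$, so that $\P(\hgt(T)\ge K)\le y/a_n<\P(\hgt(T)\ge K-1)$. On the event in \eqref{eq.up}, at least $x\gamma_n$ of the vertices $0,\dots,\lfloor b_nt\rfloor$ have a descendant $K$ generations later. The expected number of such vertices is at most $(b_nt+1)y/a_n$, so \eqref{eq.up} follows from Markov's inequality.

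Let $\Sigma$ be the total size of the first $N=\lfloor xa_n\rfloor$ trees. Then
$$\P(\Sigma>b_nt)\le2\E\big[1-e^{-\Sigma/(b_nt)}\big]\le2N\Phi_n(1/t)/a_n.$$
The probability that all these trees have height less than $K-1$ is at most $(1-y/a_n)^N$. This proves \eqref{eq.low}.

Tightness from above follows from \eqref{eq.up}. For tightness from below, note that $H^n(j+\cdot)\ge H^{n,j}$ by Lemma \ref{lem.shift}, and take $j=\lfloor b_ns\rfloor$. Apply \eqref{eq.low} to $H^{n,j}$, with $x$ small and with a large $y'$ in place of $y$. The difference $c_n(y)-c_n(y')$ is bounded by \eqref{eq.cdiff}.
\end{proof}

Put $y_\eta=2\Phi(1/\eta)$, which exceeds $\xi$. Over short time intervals, the maximum is concentrated.

\begin{lemma}\label{lem.short}
Assume {\rm(U)} or {\rm(L)}, and let $\delta>0$. As $n\to\infty$ and then $\eta\to0$, with probability tending to $1$,
$$c_n(y_\eta)-\delta\le\max_{[0,\eta/2]}h^n\le\max_{[0,2\eta]}h^n\le c_n(y_\eta)+\delta.$$
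\end{lemma}
\begin{proof}
The upper bound follows from \eqref{eq.up}, since $\eta y_\eta\to0$. For the lower bound, fix $C>1$ and use \eqref{eq.low} with $t=\eta/2$, $x=1/(Cy_\eta)$ and $y=C^2y_\eta$. By concavity, $\Phi(2/\eta)\le y_\eta$, so the right-hand side is at most $2/C+e^{-C}$. By \eqref{eq.cdiff} and the monotonicity of $\psi(\lambda)/\lambda$,
$$\lim_{n\to\infty}\big(c_n(y_\eta)-c_n(C^2y_\eta)\big)=\int_{y_\eta}^{C^2y_\eta}\frac{d\lambda}{\psi(\lambda)}\le2\eta\Phi(1/\eta)\log C.$$
Let $\eta\to0$ and then $C\to\infty$.
\end{proof}

The next proposition is the key step. It expresses the maximum through a quantile.

\begin{proposition}\label{prop.quantile}
Assume {\rm(U)} or {\rm(L)}. Fix $s<t$ and $y>\xi$, and set
$$M^n=\max_{[s,t]}h^n-c_n(y),\qquad Z^n_\eta=Q_\eta(h^n)+c_n(y_\eta)-c_n(y).$$
Then $M^n-Z^n_\eta\to0$ in probability as $n\to\infty$ and then $\eta\to0$.
\end{proposition}
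\begin{proof}
All limits in this proof are taken in that order. Fix $\delta>0$ and let $2\eta<t-s$. If $h^n_s>Q_\eta(h^n)+\delta$, then $\int_s^{s+2\eta}|h^n_u-h^n_s|\,du\ge\eta\delta$. So \eqref{eq.modulus} and Markov's inequality give
\begin{equation}\label{eq.start}
\P\big(h^n_s>Q_\eta(h^n)+\delta\big)\to0.
\end{equation}

Fix $x\in\R$ and consider the deterministic level $z=x+c_n(y)-c_n(y_\eta)$. Apply Lemma \ref{lem.above} with $k_0=\lfloor b_ns\rfloor$ and $r=z\gamma_n$, and let $\tilde h^n$ be the rescaling of $\tilde H^n$. Let $N$ be the number of $i$ with $\zeta_i\le b_nt$.

If $Z^n_\eta>x$, then $Q_\eta(h^n)>z$, so $N>\eta b_n$. Hence $\max_{[s,t]}h^n\ge z+\max_{[0,\eta/2]}\tilde h^n$. By Lemma \ref{lem.short},
\begin{equation}\label{eq.a}
\P(Z^n_\eta>x,\ M^n<x-\delta)\to0.
\end{equation}
If $Z^n_\eta<x$, then $Q_\eta(h^n)<z$, so $N\le\eta b_n+2$. Hence, for large $n$,
$$\max_{[s,t]}h^n\le\max\{z+\gamma_n^{-1},h^n_s\}+\max_{[0,2\eta]}\tilde h^n.$$
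By \eqref{eq.start} and Lemma \ref{lem.short},
\begin{equation}\label{eq.b}
\P(Z^n_\eta<x,\ M^n>x+2\delta)\to0.
\end{equation}
If $|M^n|\le R$ and $|M^n-Z^n_\eta|>4\delta$, then one of the events in \eqref{eq.a} and \eqref{eq.b} occurs for some $x\in\delta\mathbb Z$ with $|x|\le R+3\delta$. There are finitely many such $x$, and $M^n$ is tight by Lemma \ref{lem.max}. The result follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main}]
We assume only (U) or (L), which covers (C1). Part (i) follows from Propositions \ref{prop.U} and \ref{prop.Lp}.

\emph{Part (ii).} The minima converge by Proposition \ref{prop.U}, since $\min_{[s,t]}h^n=h^n(0,t)-h^n(s,t)$. For the maxima, note that $\eta\mapsto Q_\eta(h)$ is non-increasing and right-continuous. If it is continuous at $\eta$, then the functional $Q_\eta$ is continuous at $h$ for the $L^1$ norm. So for all $\eta$ outside a countable set, Proposition \ref{prop.Lp} and \eqref{eq.cdiff} give
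$$Z^n_\eta\dto Q_\eta(H)-\int_y^{y_\eta}\frac{d\lambda}{\psi(\lambda)}.$$
This holds jointly for finitely many $\eta$ and intervals, and jointly with the earlier convergences. By Proposition \ref{prop.quantile} and Fact \ref{fact.approx}, the limit in \eqref{eq.defM} exists along these $\eta$, and $M^n\dto M(s,t)$ jointly. Right-continuity in $\eta$ removes the exceptional set.

\emph{Part (iii).} Continuity of $H$ is clear under (L). For conservative $\psi$ with $\xi=0$, the existence of a continuous modification under (C3) is \cite[Theorem 1.4.3]{DLG}. If $\xi>0$, the law of $X$ on $[0,T]$ is equivalent to that of the process with the subcritical exponent $\psi(\xi+\cdot)$. Limits in probability are unaffected by this change of measure, so the conclusion persists. For non-conservative $\psi$, apply this to the $X^K$.

By continuity, $Q_\eta(H)\to\max_{[s,t]}H$, so $M(s,t)=\max_{[s,t]}H-\int_y^\infty d\lambda/\psi$. It remains to identify $m(s,t)$. Let $\eta=(t-s)/N$ and $t_i=s+i\eta$. Then
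$$0\le\min_{0\le i\le N}h^n_{t_i}-\min_{[s,t]}h^n\le\max_{1\le i\le N}h^n(t_{i-1},t_i).$$
By \eqref{eq.tail} with $q=1/\eta$, the probability that the right-hand side exceeds $\delta$ has upper limit at most $e^2(t-s)\,q\,e^{-\delta q/\Phi(q)}$. We claim that this tends to $0$ as $q\to\infty$. This is clear under (L). Under (U), put $\lambda=\Phi(q)$ and $v=\psi(\lambda)/\lambda$, so that $qe^{-\delta q/\Phi(q)}=\lambda ve^{-\delta v}$. By (C3),
$$\frac{\log\lambda}{2v}\le\int_{\sqrt\lambda}^\lambda\frac{du}{\psi(u)}\to0,$$
which proves the claim. Hence $m(s,t)=\lim_N\min_iH_{t_i}=\min_{[s,t]}H$.

\emph{The equivalences.} Condition (C2) says that $a_n\P(\hgt(T^n)\ge\lfloor\delta\gamma_n\rfloor)$ is bounded for each $\delta>0$. Equivalently,
\begin{equation}\label{eq.C2}
\lim_{y'\to\infty}\limsup_{n\to\infty}c_n(y')=0.
\end{equation}
By \eqref{eq.cdiff}, $c_n(y)=c_n(y')+\int_y^{y'}d\lambda/\psi+o(1)$, and $c_n(y')\ge0$. So \eqref{eq.C2} holds if and only if (C3) holds and $\ell_n\to0$.

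In that case, (iii) shows that the oscillations of $h^n$ over the intervals of any finite grid converge jointly to those of $H$. As $H$ is continuous, this and (i) give $h^n\dto H$ in $\D$.

Conversely, suppose that $h^n$ converges in law in $\D$, and let $\delta>0$. Since $h^n_0=0$, there is a $t>0$ such that $\limsup_n\P(\max_{[0,t]}h^n\ge\delta)\le1/3$. Choose $x$ and then $y'$ so that $2x\Phi(1/t)+e^{-xy'}\le1/3$. Then \eqref{eq.low} forces $\limsup_nc_n(y')\le\delta$, which proves \eqref{eq.C2}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor.band}]
By Skorokhod's representation theorem, we may assume that the convergence in Theorem \ref{thm.main}(iii) is almost sure for all intervals with endpoints in $T\mathbb Q_+$. Take a grid of $[0,T]$ so fine that $H$ oscillates little on each cell. For large $n$, the values of the minima and maxima show that every point of the graph is close to the band. Conversely, consider two adjacent cells, one of which contains $t$. The process $h^n$ takes a value close to $H_t$ in the first cell and a value close to $H_t+\ell$ in the second. Its upward steps have size $\gamma_n^{-1}$, so it passes close to every value in between.
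\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.all}]
Sufficiency and the description of the limits follow from Propositions \ref{prop.U}--\ref{prop.B} and the proof of Theorem \ref{thm.main}. The limits are non-trivial by \eqref{eq.geom}.

Suppose that $h^n$ converges to a non-trivial real-valued process in one of the three senses. Then, for each $q>0$,
$$\E\big[\exp(-h^n_{\eq})\big]=\E\int_0^\infty qe^{-qt}\exp(-h^n_t)\,dt$$
converges to a number in $(0,1)$. Along any subsequence on which $\Phi_n(q)\to\varphi\in[0,\infty]$, \eqref{eq.geom} shows that this number is $q/(q+\varphi)$. So $\Phi_n(q)$ converges in $(0,\infty)$. By Lemma \ref{lem.regimes}, one of the three regimes holds, which proves (i).

For (ii) we must exclude (B). On compact subsets of $L^0$, the distance between $x$ and $x_{\cdot+\eta}$ tends to $0$ uniformly as $\eta\to0$. Convergence in law in $L^0$ would therefore imply that
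$$\lim_{\eta\to0}\sup_n\int_0^\infty e^{-t}\,\E\big[1\wedge|h^n_{t+\eta}-h^n_t|\big]\,dt=0.$$
Under (B), however, $H_{t+\eta}-H_t$ is the sum of $e_{t+\eta}$ and an independent variable. So by Proposition \ref{prop.B}, the expectation has a limit that is at least $\inf_{x\in\R}\E[1\wedge|e_1-x|]>0$, a contradiction.

Finally, convergence in $\D$ implies convergence in $L^0$. So (iii) follows from (ii) and the equivalences in Theorem \ref{thm.main}.
\end{proof}

\section{Application to explicit offspring laws}
We now show that all the limits that we have described occur.

\begin{proposition}\label{prop.examples}
Every function $\psi$ of the form \eqref{eq.LK} that takes a positive value arises in {\rm(U)} or {\rm(B)}, and every $\xi>0$ arises in {\rm(L)}. Whenever {\rm(C3)} holds, {\rm(C2)} can be arranged as well. If $\psi$ is conservative and satisfies {\rm(C3)}, then for every $\ell\in[0,\infty)$ we can arrange that $\ell_n\to\ell$.
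\end{proposition}
\begin{proof}
We use a classical construction. Suppose that $\varphi_n(0+)=0$, that $\varphi_n(n)>0$ and that $\varphi_n''$ is completely monotone. Take $a_n=n$ and $\gamma_n\ge\max\{n,\varphi_n'(n)\}$. Then $f_n(w)=w+\varphi_n(n(1-w))/b_n$ is absolutely monotone on $[0,1)$ with $f_n(1-)=1$, so it is a generating function. It has $\psi_n=\varphi_n$, and the error term in \eqref{eq.cdiff} is $o(1)$.

For the first two claims, take $\varphi_n=\psi^K$ with $K=n$, or $\varphi_n(\lambda)=n\lambda(\lambda-\xi)$. Under (C3), both choices give $\int_y^nd\lambda/\varphi_n\to\int_y^\infty d\lambda/\psi$, so $\ell_n\to0$.

For the last claim, let
$$\psi^{[r]}(\lambda)=(1+\lambda/r)\,\psi\Big(\frac{\lambda}{1+\lambda/r}\Big),\qquad\psi^{[\infty]}=\psi.$$
Its second derivative is $(1+\lambda/r)^{-3}\psi''(\lambda/(1+\lambda/r))$. This is completely monotone, because $\lambda/(1+\lambda/r)$ is a Bernstein function. Fix $y>\xi$, and choose $r_0$ with $y/(1+y/r_0)>\xi$. Then $J(n,r)=\int_y^nd\lambda/\psi^{[r]}(\lambda)$ is continuous in $r\in[r_0,\infty]$, and $J(n,\infty)<I:=\int_y^\infty d\lambda/\psi$. For fixed finite $r$, we have $\psi^{[r]}(\lambda)\le(1+\lambda/r)\psi(r)$, so $J(n,r)\to\infty$ as $n\to\infty$. Hence, for large $n$, the equation $J(n,r)=I+\ell$ has a largest solution $r_n$, and $r_n\to\infty$. The choice $\varphi_n=\psi^{[r_n]}$ gives $\psi_n\to\psi$ and $\ell_n\to\ell$.
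\end{proof}

For a concrete supercritical example, take $\ell>0$, $a_n=\gamma_n=n$, $r_n=\ell^{-1}\log n$ and
$$\varphi_n(\lambda)=\frac{\lambda^2}{1+\lambda/r_n}-\lambda.$$
Then $X_t=\sqrt2B_t+t$ for a Brownian motion $B$, and direct integration gives $\ell_n\to\ell$. Every hypothesis of Theorem \ref{thm.old} holds except (C2), and the graph of $h^n$ converges to a band of width $\ell$. The hairs are visible in this example. Unary vertices form chains of mean length about $n/r_n$, and the longest of order $n$ such chains has length about $n\log n/r_n=\ell\gamma_n$.

\appendix
\section{Proofs of technical results}
Let $\nu_n$ be $b_n$ times the law of $(D^n_1-1)/a_n$. The following lemma is classical in substance; compare \cite{Gri}.

\begin{lemma}\label{lem.LK}
Suppose that $\lambda_n\to\lambda$ and $\lambda'_n\to\lambda'$ with $0<\lambda<\lambda'$, and that $\psi_n(\lambda_n)$ and $\psi_n(\lambda'_n)$ are bounded. Then every subsequence has a further subsequence along which
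\begin{equation}\label{eq.char}
-\int(x\wedge1)\nu_n(dx)\to\alpha,\qquad(x^2\wedge1)\nu_n\to2\beta\delta_0+(x^2\wedge1)\nu\quad\text{weakly on }[-1,\infty],
\end{equation}
for some $\alpha,\beta,\nu$ as in \eqref{eq.LK}. Moreover, $\psi_n$ converges to a finite limit $\psi$ on $(0,\infty)$ if and only if \eqref{eq.char} holds. In that case $\psi$ is given by \eqref{eq.LK} and the convergence is locally uniform. Finally, $X^n$ converges in law in $\D$ if and only if \eqref{eq.char} holds with $\nu(\{\infty\})=0$, and the limit then has exponent $\psi$.
\end{lemma}
\begin{proof}
Let $\tilde\psi_n(\theta)=\int(e^{-\theta x}-1)\nu_n(dx)=e^{\theta/a_n}\psi_n(a_n(1-e^{-\theta/a_n}))$. By assumption, $\tilde\psi_n$ is bounded at some points $\theta_n\to\lambda$ and $\theta'_n\to\lambda'$. We have
$$\frac{\tilde\psi_n(\theta_n')}{\theta_n'}-\frac{\tilde\psi_n(\theta_n)}{\theta_n}=\int\nu_n(dx)\int_0^x(e^{-\theta_nu}-e^{-\theta_n'u})\,du.$$
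For large $n$, the inner integral is at least a fixed positive multiple of $x^2\wedge1$ on $[-1,\infty]$. So the measures $(x^2\wedge1)\nu_n$ have bounded mass.

The function $(e^{-\theta x}-1+\theta(x\wedge1))/(x^2\wedge1)$ extends continuously to $\theta>0$ and $x\in[-1,\infty]$, with value $\theta^2/2$ at $x=0$. It follows that $\int(x\wedge1)\nu_n(dx)$ is bounded, so \eqref{eq.char} holds along a subsequence. It also follows that \eqref{eq.char} implies locally uniform convergence of $\tilde\psi_n$, and hence of $\psi_n$, to \eqref{eq.LK}. Since $\psi$ determines $(\alpha,\beta,\nu)$, the second assertion follows. The last assertion is the standard criterion for convergence of random walks to L\'evy processes; see \cite[Chapter VII]{JS}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem.regimes}]
The identity $\sigma(z)=zf(\sigma(z))$ shows that $\Phi_n(q)$ is a zero of
$$\lambda\mapsto\psi_n(\lambda)-(1-\lambda/a_n)\,b_n(e^{q/b_n}-1).$$
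This function is convex and negative at $0$. So it is negative before $\Phi_n(q)$ and positive after it. Since $b_n(e^{q/b_n}-1)\to q$, each of the three regimes implies that $\Phi_n(q)\to\Phi(q)\in(0,\infty)$.

Conversely, suppose that $\Phi_n$ converges pointwise to a positive finite function $\varphi$. Then $\varphi$ is concave and $\psi_n(\Phi_n(q))\to q$.

If $\varphi$ is not constant, then Lemma \ref{lem.LK} applies. Each subsequential limit $\psi$ is analytic on $(0,\infty)$ and satisfies $\psi(\varphi(q))=q$, which determines it on an interval. So $\psi_n$ converges to a function that takes positive values, and (U) or (B) holds.

If $\varphi\equiv\xi$, then the sign information above, for arbitrary $q$, gives $\psi_n(\lambda)\to+\infty$ for $\lambda>\xi$ and $\limsup_n\psi_n(\lambda)\le0$ for $\lambda<\xi$. Suppose that $\psi_n(\lambda)$ were bounded along a subsequence for some $\lambda\in(0,\xi)$. Then Lemma \ref{lem.LK}, applied to $\lambda$ and $\Phi_n(1)$, would give a subsequential limit that is finite on all of $(0,\infty)$. This is a contradiction, so (L) holds.
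\end{proof}

\begin{proof}[Proof of Lemma \ref{lem.c}]
Let $u_i=a_n\P(\hgt(T)\ge i)$. Then $u_0=a_n$ and $u_{i+1}=g(u_i)$, where
$$g(\lambda)=\lambda-\psi_n(\lambda)/\gamma_n=a_n\big(1-f(1-\lambda/a_n)\big)$$
is non-decreasing. The sequence $u_i$ decreases to $a_n(1-\rho)<y$, and $\psi_n$ is positive and increasing on $[y,a_n]$. The integer $N=\gamma_n(c_n(y)-c_n(y'))$ counts the $i$ with $u_i\in(y,y']$.

For all such $i$ except the last, $[u_{i+1},u_i]\subset[y,y']$ and $\gamma_n\int_{u_{i+1}}^{u_i}d\lambda/\psi_n\ge1$. This gives the upper bound.

For the lower bound, the points $u_i$ cut $[y,y']$ into at most $N+1$ intervals $[v,v']$, each with $g(v')\le v$. For $\lambda\in[v,v']$, we have $\psi_n(\lambda)/\gamma_n=\lambda-g(\lambda)\ge\lambda-v$ and $\psi_n(\lambda)\ge\psi_n(v)$. Also $v'-v\le\psi_n(v')/\gamma_n$. Therefore
$$\gamma_n\int_v^{v'}\frac{d\lambda}{\psi_n(\lambda)}\le\int_0^{\psi_n(v')/\gamma_n}\frac{dw}{\max\{w,\psi_n(v)/\gamma_n\}}=1+\log\frac{\psi_n(v')}{\psi_n(v)}.$$
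Summing over the intervals gives the lower bound.

The first statement in \eqref{eq.cdiff} follows at once under (U) or (B). Under (L), it follows from the upper bound and the monotonicity of $c_n$. For the second statement, take $y'=a_n$, and note that $c_n(a_n)=0$ and $\psi_n(a_n)\le b_n$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Ber} J.~Bertoin. \emph{L\'evy Processes}. Cambridge University Press, 1996.
\bibitem{Bil} P.~Billingsley. \emph{Convergence of Probability Measures}, 2nd ed. Wiley, 1999.
\bibitem{BDW} N.~Broutin, T.~Duquesne and M.~Wang. Limits of multiplicative inhomogeneous random graphs and L\'evy trees: limit theorems. \emph{Probab. Theory Related Fields} 181 (2021). arXiv:2002.02769.
\bibitem{CD} L.~Chaumont and R.~A.~Doney. Invariance principles for local times at the maximum of random walks and L\'evy processes. \emph{Ann. Probab.} 38 (2010). arXiv:0903.3705.
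\bibitem{Don} S.~Donderwinkel. Convergence of the height process of supercritical Galton--Watson forests with an application to the configuration model in the critical window. arXiv:2105.12109, 2021.
\bibitem{DLG} T.~Duquesne and J.-F.~Le Gall. \emph{Random Trees, L\'evy Processes and Spatial Branching Processes}. Ast\'erisque 281, 2002.
\bibitem{DR} T.~Duquesne and F.~Rebei. Scaling limits of critical branching random walks and their snakes. arXiv:2609.26600, 2026.
\bibitem{DW1} T.~Duquesne and M.~Winkel. Hereditary tree growth and L\'evy forests. \emph{Stochastic Process. Appl.} 129 (2019). arXiv:1211.2179.
\bibitem{DW2} T.~Duquesne and M.~Winkel. Mass erasure on measured $\R$-trees, applications to L\'evy forests. arXiv:2608.09856, 2026.
\bibitem{FM} C.~Foucart and C.~Ma. Continuous-state branching processes, extremal processes and super-individuals. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 55 (2019). arXiv:1611.06178.
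\bibitem{Gri} A.~Grimvall. On the convergence of sequences of branching processes. \emph{Ann. Probab.} 2 (1974).
\bibitem{JS} J.~Jacod and A.~N.~Shiryaev. \emph{Limit Theorems for Stochastic Processes}, 2nd ed. Springer, 2003.
\bibitem{Lam} A.~Lambert. The genealogy of continuous-state branching processes with immigration. \emph{Probab. Theory Related Fields} 122 (2002).
\bibitem{LGLJ} J.-F.~Le Gall and Y.~Le Jan. Branching processes in L\'evy processes: the exploration process. \emph{Ann. Probab.} 26 (1998).
\end{thebibliography}

\end{document}
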